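\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,textcomp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\trans}{\mathrm{T}}

\title{A SHORT PROOF OF UNBOUNDED-ERROR QUANTUM SUPERIORITY IN SUBLOGARITHMIC SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Yakary{\i}lmaz and Say
that, with unbounded error, quantum Turing machines recognize more languages than probabilistic
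ones in space $o(\log\log n)$, and in space $o(\log n)$ when the input head is one-way.
Firstly, we obtain a one-way quantum finite automaton for the Nasu--Honda language from an
eight-state table, and compute its accepting probability in one line.
Secondly, we replace the two classical lower bounds on which the original proof relies by a single
elementary counting argument. This argument gives more: the separation holds in space $o(\log n)$
for two-way machines as well, which answers a question left open in Yakary{\i}lmaz's thesis.
\end{abstract}

\section{INTRODUCTION}

Small space bounds form one of the few settings in which quantum and classical machines can be
separated unconditionally. With unbounded error, Watrous \cite{Wa99,Wa03} showed that his quantum
Turing machines (QTMs) are equivalent to probabilistic ones (PTMs) for space-constructible bounds
in $\Omega(\log n)$. The leading result of Yakary{\i}lmaz's thesis \cite[Section 4.1.1]{Ya11},
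published jointly with Say \cite{YS11}, is that the situation is different in smaller space:
\begin{align}
 \mbox{PrSPACE}(s) &\subsetneq \mbox{PrQSPACE}(s)
   && \mbox{for } s \in o(\log\log n), \label{eq:two}\\
 \mbox{one-way-PrSPACE}(s) &\subsetneq \mbox{one-way-PrQSPACE}(s)
   && \mbox{for } s \in o(\log n). \label{eq:one}
\end{align}
Their proof presents a one-way Kondacs--Watrous quantum finite automaton (1KWQFA) for a language
$L_{NH}$ of Nasu and Honda \cite{NH71}. The automaton has 27 nonhalting states, 63 states in all,
and 67 explicitly listed transitions, and its analysis follows four kinds of interfering paths.
The proof then quotes two theorems of Freivalds and Karpinski \cite{FK94}: $L_{NH}$ is not recognized
with unbounded error by PTMs in space $o(\log\log n)$, nor by one-way PTMs in space $o(\log n)$.
The thesis asks whether (\ref{eq:two}) also holds between $\log\log n$ and $\log n$.
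We reprove both halves below, after giving the definitions in Section \ref{sec:pre}.

In Section \ref{sec:qfa}, we present a 1KWQFA for $L_{NH}$ with 8 nonhalting states and 26 states in all.
Its bias turns out to be a sum of \emph{products} of two walk counts. Consequently, a walk that fails
can simply be dropped, only one path has to check the form of the input, and no intermediate
interference has to be traced. Unitarity is supplied at the end by a single formula.
The ingredients are known. Comparing lengths by running paths at different speeds is due to
Kondacs and Watrous \cite{KW97}. Twin accepting and rejecting states appear in the original automaton.
The thesis also uses interference on the right end-marker for other languages, and embeds scaled
matrices in unitary ones for realtime automata; our version of that embedding is the standard
dilation of a contraction \cite{Ha50}. Our contribution is to combine these so that the
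case analysis disappears. Together with the two quoted theorems, this already gives
(\ref{eq:two}) and (\ref{eq:one}).

In Section \ref{sec:lower}, we remove the need for those quotations by showing directly that two-way PTMs
cannot recognize $L_{NH}$ in space $o(\log n)$. We have not found this bound in the literature.
We describe a computation by the Markov chain of its crossings between two parts of the input,
as in \cite{DS90}. We then use a shattering argument, as was done for communication protocols in
\cite{PS86} and recently for realtime automata in \cite{CW26}. Bounding shattered sets by counting
sign patterns of polynomials is the method of Goldberg and Jerrum \cite{GJ95}. The count we need is a
weak form of Warren's theorem \cite{Wr68}, and we include a short proof based on a
perturbation familiar from the critical point method \cite{BPR06}.

The separations are stated in Section \ref{sec:sep}. Section \ref{sec:const} notes some consequences for
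constant space, which are not needed for the main result.

\section{PRELIMINARIES} \label{sec:pre}

\subsection{Language Recognition}

We use the models of \cite{Ya11}. An input $w$ is given as $\cent w \dollar$ on a read-only tape,
whose head starts on $\cent$ and never passes the end-markers. A \emph{one-way} head may move right or
stay, and a \emph{realtime} head moves right in every step. A machine runs in space $s$ if its work tape
head always stays within $s(|w|)$ squares of its starting position.

Let $f_{\mathcal M}(w)$ denote the probability that $\mathcal M$ accepts $w$. We say that $\mathcal M$
recognizes $L$ with \emph{unbounded error} if, for some \emph{cutpoint} $\lambda$, the language $L$ is either
$\{w \mid f_{\mathcal M}(w) > \lambda\}$ or $\{w \mid f_{\mathcal M}(w) \ge \lambda\}$.
The languages so recognized in space $s$ by PTMs and QTMs form the classes PrSPACE($s$) and PrQSPACE($s$),
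respectively. A PTM may have arbitrary real transition probabilities, and it need not halt.

\subsection{Quantum Machines}

Each instruction of a QTM has an amplitude, and writes a symbol $\omega$ in a finite register.
After each step, the register is measured to decide whether to continue, accept, or reject,
and is then reset. If $E_\omega$ is the configuration matrix of the instructions writing $\omega$, the machine
is \emph{well-formed} when $\sum_\omega E_\omega^\dagger E_\omega = I$.

A 1KWQFA has finitely many states, each of which is nonhalting, accepting, or rejecting, and
each of which has a direction, $\rightarrow$ or $\downarrow$ (stay). It has a unitary matrix $U_\sigma$ for
every tape symbol $\sigma$. In one step, $U_\sigma$ is applied to the state, where $\sigma$ is the scanned symbol;
the head moves in the direction of the new state; and the type of that state is measured.
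The head position may be in superposition. Any choice of unitary matrices gives a well-formed machine,
since a step applies a block diagonal unitary matrix and then a permutation.
Thus a 1KWQFA is a one-way QTM that uses no work tape.

The following simulation is well known \cite{Wa03,Ya11}.

\begin{lemma} \label{lem:sim}
Every PTM is simulated by a QTM with the same accepting probabilities and head movements.
\end{lemma}
\begin{proof}
Give the halting states dummy instructions that change nothing. Let each instruction $\omega$, of
probability $p_\omega$, have amplitude $\sqrt{p_\omega}$ and write its own full description in the register.
The measurement outcome is the type of the state it enters. A configuration can be recovered from its
successor and $\omega$, so $E_\omega^\dagger E_\omega$ is $p_\omega$ times the projector on the configurations to which
$\omega$ applies. These matrices sum to $I$. The density matrix remains diagonal, and its diagonal evolves
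as the distribution of the PTM.
\end{proof}

\section{QUANTUM VERSUS PROBABILISTIC SUBLOGARITHMIC SPACE}

The language separating the two models is
\[
 L_{NH} = \{ a^x b a^{y_1} b \cdots a^{y_t} b \mid x,t,y_1,\ldots,y_t \ge 1,
 \mbox{ and } x = y_1 + \cdots + y_k \mbox{ for some } 1 \le k \le t \}.
\]

\subsection{A Quantum Finite Automaton for NH Language} \label{sec:qfa}

We first free ourselves from unitarity. A \emph{scheme} consists of a finite set $K$ of states,
each with a direction $\rightarrow$ or $\downarrow$, an initial state in $K$, two extra states $\acc$ and $\rej$,
and arbitrary real matrices $B_\sigma$. The matrix $B_{\dollar}$ maps the span of $K$ to the span of $\{\acc,\rej\}$,
and every other $B_\sigma$ maps the span of $K$ to itself.

A \emph{walk} on $w$ starts in the initial state on $\cent$. On scanning $\sigma$ in state $q$, it may
pass to any $q'$ with $B_\sigma[q',q] \ne 0$, moving the head in the direction of $q'$.
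Its weight is the product of the entries used. Let $W_j(\acc)$ and $W_j(\rej)$ be the total weights
of the $j$-step walks on $w$ that end in $\acc$ and $\rej$, respectively.

\begin{lemma} \label{lem:embed}
Suppose that the walks of a scheme have bounded length on each input, and let $c>0$ satisfy
$c\|B_\sigma\| \le 1$ for all $\sigma$. Then there is a 1KWQFA $\mathcal M$ with $3|K|+2$ states that always halts, and
\begin{equation} \label{eq:bias}
 f_{\mathcal M}(w) = \frac12 + \frac12 \sum_j c^{2j} \left( W_j(\acc)^2 - W_j(\rej)^2 \right).
\end{equation}
\end{lemma}
\begin{proof}
The states of $\mathcal M$ are the nonhalting states $K$, the accepting state $\acc$, the rejecting state $\rej$,
an accepting copy of $K$, and a rejecting copy of $K$. All halting states have direction $\downarrow$.
Let $C_\sigma$ be the positive semidefinite square root of $I - c^2 B_\sigma^{\trans} B_\sigma$. The columns of
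\[
 \begin{pmatrix} cB_\sigma \\ C_\sigma/\sqrt2 \\ C_\sigma/\sqrt2 \end{pmatrix}
 \quad
 \begin{array}{l}
  \mbox{(rows of $K \cup \{\acc,\rej\}$)} \\ \mbox{(rows of the accepting copy)} \\ \mbox{(rows of the rejecting copy)}
 \end{array}
\]
are orthonormal, since $c^2 B_\sigma^{\trans} B_\sigma + C_\sigma^2 = I$. Take them as the columns of $U_\sigma$ indexed by $K$,
and complete $U_\sigma$ to a unitary matrix. The added columns belong to halting states and are never used.

By induction, the (unnormalized) amplitude of a nonhalting configuration after $j$ steps is $c^j$ times the total weight
of the $j$-step walks leading to it. This is eventually zero, so $\mathcal M$ halts with probability 1.
The two copies of $K$ always receive identical amplitudes, so they contribute equally to acceptance and rejection.
The states $\acc$ and $\rej$ are entered only on $\dollar$, with amplitudes $c^j W_j(\acc)$ and $c^j W_j(\rej)$ at step $j$.
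Hence the sum in (\ref{eq:bias}) is the accepting probability minus the rejecting probability,
which equals $2f_{\mathcal M}(w)-1$.
\end{proof}

\begin{theorem} \label{thm:qfa}
There is a 26-state 1KWQFA that always halts, accepts each member of $L_{NH}$ with probability greater than $\frac12$,
and accepts each nonmember with probability exactly $\frac12$.
\end{theorem}
\begin{proof}
Consider the scheme in Figure \ref{fig:scheme}.

\begin{figure}[ht]
\[
\begin{array}{|c|cccc|cccc|}
 \hline
 & \multicolumn{4}{c|}{\mathsf{path}_1} & \multicolumn{4}{c|}{\mathsf{path}_2} \\
 & p_1 & \hat p & p_2 & p_3 & q_1 & q_2 & \hat q & q_3 \\ \hline
 \cent   & p_1+q_1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 \\
 a       & \hat p & p_1 & p_3 & p_3 & q_1 & \hat q & q_2 & q_3 \\
 b       & p_2 & 0 & 0 & p_2 & q_2 & q_2+q_3 & 0 & q_3 \\
 \dollar & 0 & 0 & \acc+\rej & 0 & 0 & 0 & 0 & \acc-\rej \\ \hline
\end{array}
\]
\caption{The scheme for $L_{NH}$. The entry in row $\sigma$ and column $q$ is $B_\sigma\ket{q}$.
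The initial state is $p_1$. States $\hat p$ and $\hat q$ have direction $\downarrow$, and the other six have direction $\rightarrow$.}
\label{fig:scheme}
\end{figure}

Every row and every column of each matrix $B_\sigma$ has at most two nonzero entries, which are $\pm1$.
So $\|B_\sigma\| \le 2$ by the Cauchy--Schwarz inequality. A walk spends at most two steps on any square.
We may therefore apply Lemma \ref{lem:embed} with $c=\frac12$.

Let $n_1(j)$ and $n_2(j)$ count the $j$-step walks that end in $\acc$ through $\mathsf{path}_1$ and $\mathsf{path}_2$,
respectively. By the last row of the figure, $W_j(\acc) = n_1(j)+n_2(j)$ and $W_j(\rej) = n_1(j)-n_2(j)$. Thus
\begin{equation} \label{eq:product}
 f_{\mathcal M}(w) = \frac12 + 2\sum_j 4^{-j}\, n_1(j)\, n_2(j).
\end{equation}
It remains to read off the walks that end in $\acc$.
\begin{enumerate}
\item $\mathsf{path}_1$ has no such walk unless $w = a^x b a^{y_1} b \cdots a^{y_t} b$ with $x,t \ge 0$ and all $y_i \ge 1$.
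 In that case it has exactly one, which pauses once on each $a$ before the first $b$, and so takes $|w|+2+x$ steps.
\item On an input of this form, $\mathsf{path}_2$ has exactly one such walk for each $k \in \{1,\ldots,t\}$,
 namely the one entering $q_3$ on the $(k+1)$st $b$. It pauses once on each $a$ between the first and the $(k+1)$st $b$,
 and so takes $|w|+2+y_1+\cdots+y_k$ steps.
\end{enumerate}
The sum in (\ref{eq:product}) is therefore positive exactly when $w$ has this form and $x = y_1+\cdots+y_k$ for some
$1 \le k \le t$. This condition forces $x,t \ge 1$, so it is equivalent to $w \in L_{NH}$. Otherwise the sum is zero.
\end{proof}

\subsection{A Space Lower Bound for NH Language} \label{sec:lower}

A \emph{sign pattern} of real polynomials $g_1,\ldots,g_m$ is a vector $\eta \in \{-1,1\}^m$ such that,
at some real point $z$, we have $\eta_i g_i(z) > 0$ for all $i$.

\begin{lemma}[cf.\ \cite{Wr68,BPR06}] \label{lem:signs}
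Any $m$ real polynomials of degree at most $d$ in $k$ variables have at most $(2md+1)^k$ sign patterns.
\end{lemma}
\begin{proof}
Put $D = md$ and $G = (g_1 \cdots g_m)^2$. Choose a point realizing each pattern, and take $\epsilon>0$ so small that
\[
 F(z) = G(z) - \epsilon \left( z_1^{2D+2} + \cdots + z_k^{2D+2} \right)
\]
is positive at all the chosen points. Since $\deg G \le 2D$, the function $F$ tends to $-\infty$ at infinity.
So, for each pattern $\eta$, it has a positive maximum on the closed set $\{z \mid \eta_i g_i(z) \ge 0 \mbox{ for all } i\}$,
say at $z_\eta$. As $F \le 0$ wherever some $g_i$ vanishes, all the inequalities are strict at $z_\eta$.
Hence the points $z_\eta$ are distinct, and they are critical points of $F$. Their set $Z$ thus satisfies
\[
 z_l^{2D+1} = \frac{1}{\epsilon(2D+2)}\,\frac{\partial G}{\partial z_l} \qquad (1 \le l \le k).
\]
The right side has smaller degree than the left. So a monomial with an exponent above $2D$ agrees on $Z$ with a
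polynomial of smaller total degree. By induction, every polynomial agrees on $Z$ with a linear combination of the
$(2D+1)^k$ monomials whose exponents are all at most $2D$. But every real function on the finite set $Z$ is given by
a polynomial, so $|Z| \le (2D+1)^k$.
\end{proof}

\begin{theorem} \label{thm:lower}
A PTM running in space $o(\log n)$ cannot recognize $L_{NH}$ with unbounded error, even with a two-way input head.
\end{theorem}
\begin{proof}
Suppose that $\mathcal P$ does so. We may assume that it accepts only by a stationary move on $\dollar$,
since it can walk there first. Fix a large $m$. For $1 \le x \le m$, let $u_x = a^x b$.
For $S \subseteq \{1,\ldots,m\}$, obtain $v_S$ from $a^{m+1}b$ by inserting a $b$ after the $i$th $a$ for each $i \in S$.
Then $|u_x v_S| \le 3m+3$, and
\begin{equation} \label{eq:shatter}
 u_x v_S \in L_{NH} \iff x \in S.
\end{equation}

On these inputs, the work tape head stays in a window of $o(\log m)$ squares. Let $\mathcal P$ reject whenever it
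would leave this window or pass an end-marker; this does not affect these inputs. Call a \emph{memory} a triple
consisting of a nonhalting state, a content of the window, and a head position in it.
The number of memories is $N = 2^{o(\log m)} = m^{o(1)}$.

Divide the tape into the left part $\cent u_x$ and the right part $v_S \dollar$. For memories $i$ and $j$, define:
\begin{itemize}
\item $\alpha_x[j]$ as the probability that $\mathcal P$, from its initial configuration, first enters the right part with memory $j$;
\item $X_x[i,j]$ as the same probability when it starts on the last square of the left part with memory $i$;
\item $Y_S[i,j]$ as the probability that, starting on the first square of the right part with memory $i$,
 it first enters the left part with memory $j$;
\item $\beta_S[i]$ as the probability that, from that same start, it accepts without entering the left part.
\end{itemize}
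The row vector $\alpha_x$ and the matrix $X_x$ do not depend on $S$. The matrix $Y_S$ and the column vector $\beta_S$
do not depend on $x$. Grouping the accepting computations by their number $r$ of returns to the left part, we see that
$f_{\mathcal P}(u_x v_S)$ is the value at $\theta=1$ of
\[
 f_\theta(x,S) = \sum_{r \ge 0} \theta^r \alpha_x (Y_S X_x)^r \beta_S .
\]

Among our finitely many inputs, each member of $L_{NH}$ has a greater accepting probability than each nonmember.
Choose $\mu$ strictly between the two groups. Since $f_\theta$ increases to $f_1$ as $\theta$ increases to 1,
we can use (\ref{eq:shatter}) to fix $\theta \in (0,1)$ such that
\begin{equation} \label{eq:strict}
 f_\theta(x,S) > \mu \mbox{ whenever } x \in S, \qquad f_\theta(x,S) < \mu \mbox{ whenever } x \notin S.
\end{equation}
The matrix $Y_S X_x$ is nonnegative with row sums at most 1. Therefore
$f_\theta(x,S) = \alpha_x (I - \theta Y_S X_x)^{-1} \beta_S$.
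Moreover $\det(I - \theta Y_S X_x) > 0$, because $\det(I - \tau Y_S X_x)$ is 1 at $\tau=0$ and has no zero for $0 \le \tau < 1$.

Now regard the $N^2+N$ entries of a matrix $Y$ and a vector $\beta$ as variables, and define
\[
 g_x(Y,\beta) = \alpha_x \operatorname{adj}(I - \theta Y X_x)\, \beta - \mu \det(I - \theta Y X_x)
 \qquad (1 \le x \le m),
\]
where $\operatorname{adj}$ denotes the adjugate. These polynomials have degree at most $N$, and
\[
 g_x(Y_S,\beta_S) = \det(I - \theta Y_S X_x) \cdot \left( f_\theta(x,S) - \mu \right).
\]
By (\ref{eq:strict}), they have all $2^m$ sign patterns. Lemma \ref{lem:signs} gives
\[
 m \le (N^2+N) \log_2 (2mN+1) = m^{o(1)},
\]
which is false for large $m$.
\end{proof}

\subsection{Separation of the Space Classes} \label{sec:sep}

\begin{corollary} \label{cor:main}
For every space bound $s \in o(\log n)$,
\[
 \mathrm{PrSPACE}(s) \subsetneq \mathrm{PrQSPACE}(s) \quad \mbox{and} \quad
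 \mbox{\rm one-way-PrSPACE}(s) \subsetneq \mbox{\rm one-way-PrQSPACE}(s).
\]
\end{corollary}
\begin{proof}
The inclusions follow from Lemma \ref{lem:sim}. The language $L_{NH}$ belongs to both quantum classes by
Theorem \ref{thm:qfa}, and to neither probabilistic class by Theorem \ref{thm:lower}.
\end{proof}

The automaton of Theorem \ref{thm:qfa} can be given algebraic amplitudes, by completing each $U_\sigma$ with
the Gram--Schmidt process. So the corollary also holds when both kinds of machines are restricted to algebraic
transition values.

\subsection{Consequences for Constant Space} \label{sec:const}

The accompanying constant-space results of \cite{Ya11} also follow from Lemma \ref{lem:embed}.
The arguments in this subsection are those of the thesis, restated in terms of schemes.
They use two classical facts about realtime probabilistic finite automata (RT-PFAs).

\begin{fact}[\cite{Ka91}] \label{fact:kaneps}
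Constant-space PTMs and RT-PFAs recognize the same languages with unbounded error.
\end{fact}

\begin{fact}[\cite{Tu69}] \label{fact:tura}
If $h(w) = \ell M_{w_{|w|}} \cdots M_{w_1} v$ for real vectors $\ell,v$ and real matrices $M_\sigma$, then there are an RT-PFA
$\mathcal P$ and a cutpoint $\lambda$ such that $f_{\mathcal P}(w)-\lambda$ always has the same sign as $h(w)$, including zero.
\end{fact}

\begin{corollary}
With unbounded error, the languages of constant-space PTMs form a proper subclass of the languages of 1KWQFAs.
\end{corollary}
\begin{proof}
By Fact \ref{fact:kaneps}, it suffices for the inclusion to simulate an RT-PFA $\mathcal P$ with cutpoint $\lambda$.
Take its states and its column-stochastic matrices as a scheme, except on $\dollar$. There, let $\varphi(q)+\lambda$ be the
probability that $\mathcal P$ accepts from state $q$, and put
$B_{\dollar}\ket{q} = (1+\varphi(q))\ket{\acc} + (1-\varphi(q))\ket{\rej}$.
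Equation (\ref{eq:bias}) becomes $f_{\mathcal M}(w) - \frac12 = 2c^{2|w|+4}(f_{\mathcal P}(w)-\lambda)$.
The inclusion is proper by Theorems \ref{thm:qfa} and \ref{thm:lower}.
\end{proof}

\begin{remark}
If we instead put $B_{\dollar}\ket{q} = \varphi(q)\ket{\acc}$ and make both copies of $K$ rejecting, we obtain a realtime
automaton with accepting probability $c^{2|w|+4}(f_{\mathcal P}(w)-\lambda)^2$. Conversely, the nonhalting density matrix and the
accumulated accepting probability of a realtime Kondacs--Watrous automaton evolve real-linearly,
so Fact \ref{fact:tura} applies to its accepting probability. Hence these automata recognize with strict cutpoint 0 exactly the
exclusive stochastic languages $\{w \mid f_{\mathcal P}(w) \ne \lambda\}$, as shown in \cite{Ya11}.
\end{remark}

\section{CONCLUSION}

In this paper, we have derived the unbounded-error separation of quantum and probabilistic small space from two
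observations. A quantum head can test whether two walks take the same time, by the product formula
(\ref{eq:product}). For a PTM with $N$ memories, a suffix of the input matters only through $N^2+N$ real parameters,
which enter through a ratio of low-degree polynomials.

The resulting separation covers every bound in $o(\log n)$. The language $L_{NH}$ cannot take it further,
since it is recognized deterministically in space $O(\log n)$ with a binary counter.
The thesis also asks whether $\mbox{PrQSPACE}(s) \subseteq \mbox{PrSPACE}(s)$ holds in its general QTM model for
$s \in \Omega(\log n)$; we have not addressed that question here.

\end{document}
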